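# An elementary proof of the Pollicott–Sharp theorem on zeta functions of Anosov representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pollicott and Sharp showed that the Ruelle and Selberg zeta functions of a projective Anosov representation of a surface group in $\mathrm{SL}(d,\mathbb R)$ are quotients of entire functions of order at most $d$ and $d+1$. At the entropy they have a simple pole and a simple zero respectively. We give a short proof that starts from the singular value gap and quotes only textbook facts. It uses no limit maps, flows, ergodic theory, differential forms or nuclear operators on Banach spaces.

## 1. Introduction

Let $\Gamma$ be the fundamental group of a closed oriented surface of genus at least 2, with a word length $|\cdot|$, and let $d\ge2$. A representation $\rho:\Gamma\to\mathrm{SL}(d,\mathbb R)$ is *projective Anosov* if the two largest singular values satisfy
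$$\sigma_2(\rho(g))\le Ce^{-c|g|}\,\sigma_1(\rho(g))\qquad(g\in\Gamma)\tag{1}$$
for some $C,c>0$. This is one of the standard definitions. It is equivalent to Labourie's original one [KLP, BPS] and to the eigenvalue formulation used in [PS]; see [KP].

Let $\lambda(g)$ be the spectral radius of $\rho(g)$. Let $\mathcal P$ be the set of conjugacy classes of *primitive* elements, that is, nontrivial elements that are not proper powers. Put
$$\zeta(s)=\prod_{[g]\in\mathcal P}\bigl(1-\lambda(g)^{-s}\bigr)^{-1},\qquad Z(s)=\prod_{n\ge0}\ \prod_{[g]\in\mathcal P}\bigl(1-\lambda(g)^{-s-n}\bigr).$$
The *entropy* is $h=\limsup_{t\to\infty}t^{-1}\log\#\{[g]\in\mathcal P:\log\lambda(g)\le t\}$. It is known to be a limit, but we do not need this.

**Theorem** (Pollicott–Sharp [PS]). *Let $\rho$ be projective Anosov. Then $0<h<\infty$, and both products converge absolutely for $\operatorname{Re}s>h$ and extend meromorphically to $\mathbb C$. Moreover:*

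1. *$\zeta$ has a simple pole at $h$ and is a quotient of two entire functions bounded by $\exp(C(1+|s|)^{d})$.*
2. *$Z$ has a simple zero at $h$ and is a quotient of two entire functions bounded by $\exp(C(1+|s|)^{d+1})$.*

### Previous proofs

The proof in [PS] rests on several theories:

- the symbolic coding of surface groups [BS, AF];
- Hölder limit maps of Anosov representations and their contraction property;
- the Grothendieck–Ruelle theory of nuclear operators on holomorphic forms [R], with Fried's growth estimate [F1];
- thermodynamic formalism [PP].

Delarue, Monclair and Sanders extended the meromorphic continuation of $\zeta$ to all torsion-free Anosov subgroups [DMS1, DMS2]. They construct an analytic Axiom A flow and apply either microlocal results [DG] or Fried's theorem on analytic flows [F2]. Guedes Bonthonneau, Lefeuvre and Weich [GLW] treat zeta functions of several variables microlocally. These results cover more groups than ours and use deeper tools.

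### What is new

The contribution is the proof. We keep Ruelle's plan of coding closed orbits and taking determinants, and carry out each step by a short direct argument.

- **Contraction (§3).** A scalar recursion, $a_{n+1}\le(1+C\theta^n)a_n$, replaces the theory of limit maps and dominated splittings. It leads to bases in which every generator contracts the same round ball.
- **Continuation (§5).** On that ball, the trace formula is the trace of a triangular matrix, and the order bound is Hadamard's inequality. Differentiating a characteristic polynomial replaces differential forms.
- **Coding (§2).** The correspondence between cycles and conjugacy classes is deduced from one observation about two adjacent hexagons.
- **The pole (§6).** Its simplicity follows from a maximum principle and a rank-one perturbation, in the same Hilbert space.

Several ingredients have known sources. The coding rule is that of Bowen and Series, in the right-angled setting of Adler and Flatto. Proposition 2 is a variant of the theorem of Bochi and Gourmelon [BG], and its first step follows theirs; another proof of their theorem without ergodic theory is in [BM]. Transfer operators on Bergman spaces appear in [GLZ, BJ]. Morris [M] constructs them for dominated matrices using complex multicones, and writes their traces using the derivative of the characteristic polynomial. The maximum principle is the usual one of Perron–Frobenius theory.

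### Facts used

Besides elementary analysis and plane hyperbolic geometry, we use the following.

**(A)** In a torsion-free cocompact Fuchsian group, every $g\ne1$ is hyperbolic and is a positive power of a primitive element. The pairs $(g^+,g^-)$ of attracting and repelling fixed points are dense in $S^1\times S^1$. See [B].

**(B)** On a Hilbert space with orthonormal basis $(\chi_i)$, the trace norm of $L$ is at most $\sum\|L\chi_i\|$. For $L$ of trace class, $\det(1-L)$ extends the finite-dimensional determinant, is multiplicative, and is continuous in trace norm. It vanishes exactly when $1-L$ is not invertible. Also $\det(1-zL)=\exp(-\sum_{n\ge1}z^n\operatorname{tr}L^n/n)$ inside the disc of convergence of the series. See [S, Chapters 3 and 5].

The constants $C,c>0$ may change from line to line. We write $\lesssim$ and $\asymp$ for inequality and equality up to bounded factors.

## 2. Coding

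A path $w=e_1\cdots e_n$ in a directed graph has length $|w|=n$. A *prime cycle* is a closed path that is not a proper power, taken up to cyclic rotation. If the edges carry labels $g_e\in\Gamma$, put $g_w=g_{e_1}\cdots g_{e_n}$.

**Proposition 1.** *There is a finite, strongly connected, labelled directed graph $G$, with at least two edges leaving each vertex, such that:*

*(a) $|g_w|\ge c|w|-C$ for every path $w$;*

*(b) after finitely many prime cycles are discarded, $w\mapsto[g_w]$ is a bijection from the remaining ones onto $\mathcal P$.*

**Proof.** *Tiles.* Build the surface from pairs of pants, each made of two regular right-angled hyperbolic hexagons, gluing vertices to vertices. This tiles the Poincaré disc. The group $\Gamma$ preserves orientation and permutes the tiles freely, with finitely many orbits.

The sides of the tiles line up into a locally finite family of geodesics, the *walls*. A wall cuts the boundary circle into two counterclockwise arcs $[p,q)$ and $[q,p)$. With this convention, each boundary point lies on exactly one side of each wall.

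Centre a tile $X$ at the origin. After a rotation, the arcs beyond its six walls $W_i$ are the quarter circles
$$J_i=[\,60i^\circ,\ 60i^\circ+90^\circ),\qquad i\in\mathbb Z/6.$$
Their endpoints cut the circle into twelve half-open arcs of $30^\circ$, the *cells* of $X$. For $x\in S^1$, let $F_xX$ be the neighbour of $X$ across the unique $W_i$ with $x\in J_i\setminus J_{i+1}$. Since the angles are right, reflection in $W_i$ shows:

> $(*)$ The neighbour of $X$ across $W_i$ has $W_{i+1},W_i,W_{i-1}$ as consecutive walls, in this counterclockwise order. It lies on the same side of $W_{i\pm1}$ as $X$.

*The graph.* A *state* is a pair $(X,I)$ with $I$ a cell of $X$. The tile $Y=F_xX$ is the same for all $x\in I$. By $(*)$, $I$ is a union of two or five cells $I'$ of $Y$. Draw an edge from $(X,I)$ to each such $(Y,I')$.

Let $G$ be the quotient of this graph by $\Gamma$, and choose a lift $\tilde v$ of each vertex $v$. Label an edge $u\to v$ by $g$ if it lifts to an edge $\tilde u\to g\tilde v$. A path $w$ from $u$ to $v$ then lifts to a path from $\tilde u$ to $g_w\tilde v$.

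Along a path of states $(X_n,I_n)$, the cells decrease, and step $n$ crosses a wall to the side containing $I_n$. So no wall is crossed twice, and exactly $n$ walls separate $X_0$ from $X_n$. The number of separating walls is a $\Gamma$-invariant metric on tiles. The triangle inequality therefore gives $|w|\le C|g_w|+C$, which is (a).

Along an infinite path, local finiteness shows that the Euclidean diameters of the half-planes entered tend to 0. Hence $X_n$ and $\overline{I_n}$ shrink to a common point, the *endpoint* of the path. For $x\in S^1$, the tiles $F_x^nX$, with their cells containing $x$, form a path with endpoint $x$. Call it the *ray* from $X$ to $x$.

*Any two rays to $x$ merge.* We claim that for all tiles $X,Y$ there are $m,n$ with $F_x^mX=F_x^nY$. This is an equivalence relation, so we may assume that $X$ and $Y$ are adjacent. Swapping them if necessary, let the common wall be the wall $W_0$ of $X$, with $x\in J_0=[p,q)$.

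If $x\notin J_1$, then $F_xX=Y$. If $x\in J_1$, then by $(*)$ both $X$ and $Y$ step across $W_1$. They enter a half-plane whose arc contains both $x$ and $q$, and they remain adjacent across $W_0$. If this second case recurred forever, these half-planes would shrink to a point and force $x=q$. But $q\notin J_0$. This proves the claim.

*Cycles.* Let $w$ be closed, starting at $v$. The lift $(X_n,I_n)$ of $www\cdots$ from $\tilde v$ is shifted by $g_w$, so its endpoint is $x=g_w^+$. If $x\in I_0$, then $x\in g_w^kI_0$ for all $k$, and the lift is a ray. Otherwise $x$ is the omitted endpoint of every $I_n$. Then $I_{n+1}$ is always the last cell in $I_n$, so the lift is determined by its first state. Discard the finitely many prime cycles of this second kind.

Suppose that $w,w'$ are remaining prime cycles and that $g_w,g_{w'}$ have conjugate positive powers. Then suitable lifts are rays to the same point. They merge, so $w$ and $w'$ are the same cycle.

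Now let $g$ be primitive. The map $F=F_{g^+}$ commutes with $g$, so merging gives $F^mX=gF^nX$ for some $m,n$. Freeness excludes $m=n$. If $m<n$, the ray from $Y=F^mX$ to $g^+$ would contain the tiles $g^{-k}Y$, which tend to $g^-$. Hence $m>n$, and $g$ shifts the ray from $F^nX$ forward by $m-n$ steps.

These steps project to a closed path $w$ with $g_w$ conjugate to $g$. It is prime because $g$ is primitive, and it was not discarded. Since every nontrivial element is a positive power of a primitive one, this existence statement and the preceding uniqueness statement prove (b).

*Strong connectivity.* Take states $(X,I)$ and $(Y,I')$, and number the walls of $Y$ so that $I'\subset J_0$. By (A), choose $\gamma\in\Gamma$ with $\gamma^-$ interior to $I$ and $\gamma^+$ interior to $J_3\setminus(J_2\cup J_4)$. Replace $\gamma$ by a high power. Then $\gamma I\supset I'$, and $\gamma X$ lies beyond $W_3$ but not beyond $W_2$ or $W_4$.

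The ray from $\gamma X$ to a point of $I'$ starts at the state $\gamma(X,I)$. It crosses $W_3$ and never crosses $W_2$ or $W_4$. So it crosses the segment of $W_3$ between those two walls, which is a side of $Y$. It thus reaches $(Y,I')$. ∎

## 3. From the gap to contractions of a ball

Let $B$ be the open Euclidean unit ball in $\mathbb C^{d-1}$. For $M\in\mathrm{GL}(d,\mathbb R)$ write
$$M\binom1z=j_M(z)\binom1{\phi_M(z)}.$$
Thus $j_M$ is affine and $\phi_M$ is the projective action. Call $M$ *contracting* if $\operatorname{Re}j_M>0$, $\|\phi_M\|<1$ and $\|\phi_M'\|<1$ on $\overline B$. This is an open condition. It holds for positive multiples of $\operatorname{diag}(1,D)$ when $\|D\|<1$.

Put $A_w=\rho(g_w)$. By (1) and Proposition 1(a), there is $\theta<1$ with $\sigma_2(A_w)\lesssim\theta^{|w|}\|A_w\|$.

**Proposition 2.** *The graph in Proposition 1 can be chosen so that there are matrices $P_v\in\mathrm{GL}(d,\mathbb R)$, one for each vertex, with the following property. For every edge $e:u\to v$, the matrix $M_e=\pm P_u^{-1}A_eP_v$ is contracting for one choice of sign.*

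**Proof.** Let $\Sigma$ be the compact space of infinite paths $\omega=e_1e_2\cdots$, with shift $\tau$. Put $A_n(\omega)=A_{e_1\cdots e_n}$. All estimates below are uniform in $\omega$.

*Step 1: an invariant line.* Let $E_n(\omega)$ be the line spanned by $A_n(\omega)y_n$, where $y_n$ is a most expanded unit vector, chosen as a function of $e_1\cdots e_n$. The singular value decomposition gives
$$\operatorname{dist}(A_ny,E_n)\lesssim\theta^n\|A_n\|\,\|y\|\qquad(y\in\mathbb R^d).\tag{2}$$
So if $\|A_ny\|\asymp\|A_n\|\|y\|$, the angle between $A_ny$ and $E_n$ is $O(\theta^n)$.

The lines $E_{n+1}(\omega)$ and $A_{e_1}E_{n-1}(\tau\omega)$ are both spanned by such vectors, because the matrices $A_e^{\pm1}$ are bounded. Therefore $E_n$ converges at rate $O(\theta^n)$ to a continuous line field $E$ with $A_{e_1}E(\tau\omega)=E(\omega)$. Moreover, (2) holds with $E$ in place of $E_n$.

*Step 2: the recursion.* As $\Sigma$ is totally disconnected, there is a continuous orthogonal matrix $K(\omega)$ whose first column spans $E(\omega)$. Write
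$$K(\omega)^{-1}A_n(\omega)K(\tau^n\omega)=\mu_n(\omega)\begin{pmatrix}1&b_n(\omega)\\0&D_n(\omega)\end{pmatrix},\qquad \mu_n(\omega)\in\mathbb R\setminus\{0\}.$$
Then $D_0=1$, $b_0=0$, and
$$D_n(\omega)=D_1(\omega)D_{n-1}(\tau\omega),\qquad b_n(\omega)=b_{n-1}(\tau\omega)+b_1(\omega)D_{n-1}(\tau\omega).$$
For $n\ge1$ put $a_n=\sum_{0\le k<n}\sup_\omega\|D_k(\omega)\|\ge1$. The two formulas show that $\|D_n\|$ and $\|b_n\|$ are $O(a_n)$. Hence $\|A_n\|\lesssim|\mu_n|a_n$.

On the other hand, (2) for $E$ says that $|\mu_n|\|D_n\|\lesssim\theta^n\|A_n\|$. So $\|D_n\|\lesssim\theta^na_n$, that is,
$$a_{n+1}\le(1+C\theta^n)\,a_n.$$
Thus $a_n$ is bounded, and $\sum_n\sup_\omega\|D_n(\omega)\|<\infty$.

*Step 3: a change of basis.* The matrix $Q=\sum_{n\ge0}D_nD_n^{\mathsf T}$ is continuous and positive definite. It satisfies $Q(\omega)=1+D_1(\omega)Q(\tau\omega)D_1(\omega)^{\mathsf T}$. Put
$$\widetilde D=Q(\omega)^{-1/2}D_1(\omega)Q(\tau\omega)^{1/2}.$$
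Then $\widetilde D\widetilde D^{\mathsf T}=1-Q(\omega)^{-1}$, so $\|\widetilde D\|<1$. With $P=K\operatorname{diag}(1,\varepsilon Q^{1/2})$ we have
$$P(\omega)^{-1}A_{e_1}P(\tau\omega)=\mu_1\begin{pmatrix}1&\varepsilon\, b_1Q(\tau\omega)^{1/2}\\0&\widetilde D\end{pmatrix}.$$
By compactness, for small $\varepsilon>0$ all these matrices are contracting up to sign. This remains true when $P$ is replaced by a uniformly close function of the first $N$ edges of $\omega$.

Now take the paths of length $N$ as new vertices. Take each path $e_1\cdots e_{N+1}$ as an edge from $e_1\cdots e_N$ to $e_2\cdots e_{N+1}$, labelled $g_{e_1}$. The new graph is strongly connected, has at least two edges leaving each vertex, and has the same path labels and the same cycles. So it still satisfies Proposition 1, and $P$ is now a function of the vertex. ∎

## 4. Convergence

Write $M_w=M_{e_1}\cdots M_{e_n}$, $j_w=j_{M_w}$ and $\phi_w=\phi_{M_w}$. We have
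$$\phi_{MM'}=\phi_M\circ\phi_{M'},\qquad j_{MM'}=(j_M\circ\phi_{M'})\,j_{M'}.\tag{3}$$
Hence there is $r\in(0,1)$ with $\|\phi_w\|\le r$ and $\|\phi_w'\|\le r^{|w|}$ on $\overline B$ for all nonempty $w$. The affine function $j_w$ is positive at 0 and has no zero on $\overline B$, so $\operatorname{Re}j_w>0$ there.

In the sum $\log|j_w|=\sum_i\log|j_{e_i}\circ\phi_{e_{i+1}\cdots e_n}|$, the $i$-th term varies by $O(r^{n-i})$ on $\overline B$. Thus $\|M_w\binom1z\|\asymp|j_w(z)|\asymp j_w(0)$. The vectors $\binom1z$ include a basis, and $\|M_w\|\asymp\|A_w\|$. Together with (3), this gives
$$|j_w(z)|\asymp\|A_w\|\quad(z\in\overline B),\qquad \|A_{ww'}\|\asymp\|A_w\|\,\|A_{w'}\|.\tag{4}$$
Also $1=\det A_w\le\sigma_1^{d-1}\sigma_2\lesssim\theta^{|w|}\|A_w\|^d$, so
$$e^{c|w|}\lesssim\|A_w\|\le e^{C|w|}.\tag{5}$$

Let $w$ be closed. Then $M_w$ is conjugate to $\pm A_w$. The contraction $\phi_w$ has a real fixed point $z_w\in B$, and $\lambda_w=j_w(z_w)>0$ is an eigenvalue of $M_w$. Write the other eigenvalues as $\lambda_w\kappa_1,\dots,\lambda_w\kappa_{d-1}$. The $\kappa_i$ are the eigenvalues of $\phi_w'(z_w)$, so $|\kappa_i|\le r^{|w|}$. Therefore $\lambda_w=\lambda(g_w)$, and
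$$\pi_w:=\prod_{i=1}^{d-1}(1-\kappa_i)\quad\text{satisfies}\quad \pi_w^{-1}=1+O(r^{|w|}).\tag{6}$$
By (4), $\lambda_w\asymp\|A_w\|$. Applying (5) to powers of $w$ gives $e^{c|w|}\le\lambda_w\le e^{C|w|}$.

**Lemma 3.** *There is $h_0>0$ such that, uniformly in $n\ge1$ and the vertex $v$,*
$$\sum_{|w|=n,\ w\text{ ends at }v}\|A_w\|^{-h_0}\asymp1.$$

**Proof.** Fix $t\ge0$ and let $S_n=\sum_{|w|=n}\|A_w\|^{-t}$. Extend each $w$ by a shortest path to $v$, and delete equally many edges from the start. This map is boundedly many-to-one and changes $\|A_w\|$ by a bounded factor. So the part of $S_n$ coming from paths that end at $v$ is $\asymp S_n$.

By (4), it follows that $S_{m+n}\asymp S_mS_n$. Thus $\log S_n+C$ is subadditive and $\log S_n-C$ is superadditive. Fekete's lemma gives $S_n\asymp e^{np(t)}$ for some real $p(t)$.

There are at least $2^n$ paths of length $n$, so $p(0)>0$. By (5), $c\varepsilon\le p(t)-p(t+\varepsilon)\le C\varepsilon$ for all $\varepsilon>0$. Hence $p$ has a zero $h_0>0$. ∎

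Consequently, uniformly in $n$ and in $t\ge h_0$,
$$\sum_{w\text{ closed},\ |w|=n}\lambda_w^{-t}\lesssim e^{-cn(t-h_0)}.\tag{7}$$
So both sides of
$$\zeta_G(s):=\prod_{\text{prime cycles }w}(1-\lambda_w^{-s})^{-1}=\exp\sum_{w\text{ closed}}\frac{\lambda_w^{-s}}{|w|}\tag{8}$$
converge absolutely for $\operatorname{Re}s>h_0$. They are equal because the $m$-th power of a prime cycle of length $n$ accounts for $n$ closed paths of length $mn$.

## 5. Continuation

Let $\mathcal H$ be the Hilbert space of square-integrable holomorphic functions on $B$. The normalized monomials $\chi_\alpha$ form an orthonormal basis. By the mean value property, point evaluations are uniformly bounded on each smaller ball.

Using the principal branch, define
$$T_{M,s}f=j_M^{-s}\cdot f\circ\phi_M.$$
By (3), $T_{MM',s}=T_{M',s}T_{M,s}$; the branches agree because they agree at $z=0$.

For $\|z\|\le r$ we have $|\chi_\alpha(z)|=r^{|\alpha|/2}|\chi_\alpha(z/\sqrt r)|\lesssim r^{|\alpha|/2}$. Hence, for each edge $e$,
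$$\|T_{M_e,s}\chi_\alpha\|\le e^{C(1+|s|)}r^{|\alpha|/2}.\tag{9}$$
By (B) and dominated convergence, $T_{M_e,s}$ is of trace class and is continuous in $s$ in trace norm.

**Lemma 4.** *If $w$ is closed, then $\operatorname{tr}T_{M_w,s}=\lambda_w^{-s}/\pi_w$.*

**Proof.** Choose a real Lorentz transformation $U$ taking $\binom10$ to a positive multiple of $\binom1{z_w}$. It preserves the Hermitian form $|x_0|^2-|x_1|^2-\dots-|x_{d-1}|^2$. So $\operatorname{Re}j_{U^{\pm1}}>0$ on $\overline B$, and the maps $\phi_{U^{\pm1}}$ are automorphisms of $B$ that are holomorphic near $\overline B$. Thus $T_{U,s}$ is bounded, with bounded inverse $T_{U^{-1},s}$.

We may therefore replace $M_w$ by
$$M=U^{-1}M_wU=\lambda_w\begin{pmatrix}1&b\\0&D\end{pmatrix},$$
where $D$ has eigenvalues $\kappa_1,\dots,\kappa_{d-1}$. If $f$ is a homogeneous polynomial of degree $m$, then
$$T_{M,s}f(z)=\lambda_w^{-s}(1+bz)^{-s-m}f(Dz)=\lambda_w^{-s}f(Dz)+\text{terms of higher degree}.$$
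So the diagonal entries in degree $m$ add up to $\lambda_w^{-s}\sum_{|\alpha|=m}\kappa^\alpha$. Summing over $m$ gives the result. ∎

For $0\le k\le d$, consider families $f=(f_v)$ indexed by the vertices, where each $f_v$ is a row of $\binom dk$ elements of $\mathcal H$. Let $\Lambda^kM$ be the $k$-th exterior power of $M$, a constant matrix. Put
$$(L_{k,s}f)_v=\sum_{e:u\to v}(T_{M_e,s+k}f_u)\,\Lambda^kM_e,\qquad \Delta_k(s)=\det(1-L_{k,s}).$$
The power $L_{k,s}^n$ is given by the same formula, with paths of length $n$ in place of edges.

**Lemma 5.** *Each $\Delta_k$ is entire and satisfies $|\Delta_k(s)|\le\exp(C(1+|s|)^d)$. For $\operatorname{Re}s\ge h_0+1$ we have $\Delta_k(s)=1+O(e^{-c\operatorname{Re}s})$. For $\operatorname{Re}s>h_0$,*
$$\zeta_G(s)=\prod_{k=1}^d\Delta_k(s)^{(-1)^kk}.\tag{10}$$

**Proof.** By (9) and (B), $\Delta_k$ is the limit of the finite determinants obtained by truncating in the monomial basis. These are entire. There are $O((m+1)^{d-2})$ basis vectors of degree $m$. By Hadamard's inequality, the logarithm of the modulus of each finite determinant is therefore at most
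$$C\sum_{m\ge0}(m+1)^{d-2}\log\bigl(1+e^{C(1+|s|)}r^{m/2}\bigr).$$
Choose $C'$ so that $e^{C(1+|s|)}r^{m/4}\le1$ whenever $m\ge C'(1+|s|)$. Those $m$ contribute $O(1)$. Each of the remaining $O(1+|s|)$ terms is $O((1+|s|)^{d-1})$. This proves the growth bound, and $\Delta_k$ is entire by Montel's theorem.

By Lemma 4,
$$\operatorname{tr}L_{k,s}^n=\sum_{w\text{ closed},\ |w|=n}\lambda_w^{-s}\,\frac{\lambda_w^{-k}\operatorname{tr}\Lambda^kM_w}{\pi_w}.$$
The fraction is bounded, so (7) and (B) give, for $\operatorname{Re}s>h_0$,
$$\Delta_k(s)=\exp\Bigl(-\sum_{w\text{ closed}}\frac{\lambda_w^{-s}}{|w|}\,\frac{\lambda_w^{-k}\operatorname{tr}\Lambda^kM_w}{\pi_w}\Bigr).\tag{11}$$
Together with (7), this gives the estimate for $\operatorname{Re}s\ge h_0+1$.

Finally, differentiate the identity
$$(1-t)\prod_i(1-t\kappa_i)=\det(1-tM_w/\lambda_w)=\sum_{k=0}^d(-t)^k\lambda_w^{-k}\operatorname{tr}\Lambda^kM_w$$
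at $t=1$. The result is
$$\pi_w=\sum_{k=1}^d(-1)^{k-1}k\,\lambda_w^{-k}\operatorname{tr}\Lambda^kM_w.$$
Now (10) follows from (8) and (11). ∎

## 6. The pole

**Lemma 6.** *The function $\zeta_G$ has a simple pole at $h_0$.*

**Proof.** By (8) and (11),
$$\zeta_G(s)\Delta_0(s)=\exp\sum_{w\text{ closed}}\frac{\lambda_w^{-s}}{|w|}\,(1-\pi_w^{-1}).$$
By (6) and (7), the terms of length $n$ contribute $O(r^ne^{Cn|s-h_0|})$. So this product is holomorphic and nonzero near $h_0$. It remains to show that $\Delta_0$ has a simple zero there. Write $L_t=L_{0,t}$ and $L=L_{h_0}$.

*A positive fixed vector.* Since $\|\phi_w\|\le r$, Lemma 3, (4) and (5) give
$$\|L_t^n\|\lesssim e^{-cn(t-h_0)}\qquad(h_0\le t\le h_0+1).\tag{12}$$
They also give $L^n\mathbf 1\ge c$ at all real points, where $\mathbf 1$ is the constant family. The averages $N^{-1}\sum_{n=1}^NL^n\mathbf 1$ are bounded, so they have a weak limit point $f_0$. It satisfies $Lf_0=f_0$, and $f_0\ge c$ at real points. In particular, $\Delta_0(h_0)=0$.

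*Uniqueness.* Suppose that $Lf=f$. Consider $\psi=\operatorname{Re}f/f_0$ on the compact set of pairs $(v,x)$ with $v$ a vertex, $x$ real and $\|x\|\le r$. For each $n$, the equations $L^nf=f$ and $L^nf_0=f_0$ express $\psi(v,x)$ as an average, with positive weights, of the values $\psi(u,\phi_w(x))$ over all paths $w:u\to v$ of length $n$.

So if $(v,x)$ is a maximum point, then every $(u,\phi_w(x))$ is one too, and likewise for minima. By strong connectivity, there are a maximum point $(v,x)$ and a minimum point $(v,y)$ over the same vertex. For every path $w:u\to v$,
$$\max\psi-\min\psi=\psi(u,\phi_w(x))-\psi(u,\phi_w(y)).$$
The right side tends to 0 as $|w|\to\infty$, so $\psi$ is constant. The same holds for $\operatorname{Im}f/f_0$. A holomorphic function is determined by its values on a real ball, so $\ker(1-L)=\mathbb Cf_0$.

*The zero is simple.* By the Fredholm alternative, there is a vector $f_1$ outside the range of $1-L$. Put $R=\langle\,\cdot\,,f_0\rangle f_1$. Then $1-L-R$ is injective, and hence invertible. For $h_0<t\le h_0+1$,
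$$\det(1-L_t-R)=\Delta_0(t)\,\bigl(1-\langle(1-L_t)^{-1}f_1,f_0\rangle\bigr).$$
As $t\downarrow h_0$, the left side has a nonzero limit. By (12), the last factor is $O(1/(t-h_0))$. Thus $|\Delta_0(t)|\gtrsim t-h_0$ for $t$ near $h_0$, and the zero is simple. ∎

## 7. Proof of the Theorem

By Proposition 1(b), the product for $\zeta$ is the product for $\zeta_G$ with finitely many factors removed. So it converges absolutely for $\operatorname{Re}s>h_0$. By (10), $\zeta=\Phi/\Psi$, where
$$\Phi(s)=\prod_{w\text{ discarded}}(1-\lambda_w^{-s})\prod_{\substack{1\le k\le d\\ k\text{ even}}}\Delta_k(s)^k,\qquad \Psi(s)=\prod_{\substack{1\le k\le d\\ k\text{ odd}}}\Delta_k(s)^k.$$
By Lemma 5, both functions are entire and bounded by $\exp(C(1+|s|)^d)$. Both equal $1+O(e^{-c\operatorname{Re}s})$ for $\operatorname{Re}s\ge h_0+1$.

The factors from discarded cycles do not vanish at $h_0>0$. So $\zeta$ has a simple pole there, by Lemma 6. The series $\sum_{[g]\in\mathcal P}\lambda(g)^{-t}$ therefore converges for $t>h_0$ and diverges at $t=h_0$. The usual formula for the abscissa of convergence of a Dirichlet series gives $h_0=h$. This proves part 1.

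By (7), the double product for $Z$ converges absolutely for $\operatorname{Re}s>h$, and there
$$Z(s)=\prod_{n\ge0}\zeta(s+n)^{-1}=\frac{\prod_{n\ge0}\Psi(s+n)}{\prod_{n\ge0}\Phi(s+n)}.$$
The last two products converge locally uniformly on $\mathbb C$, so they are entire. In each, the factors with $\operatorname{Re}(s+n)\ge h+1$ have a uniformly bounded product. There are $O(1+|s|)$ other factors, each bounded by $\exp(C(1+|s|)^d)$. So both products are bounded by $\exp(C(1+|s|)^{d+1})$.

Finally, $Z(s)=Z(s+1)/\zeta(s)$, and $Z$ is holomorphic and nonzero at $h+1$. Hence $Z$ has a simple zero at $h$. This proves part 2. ∎
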